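# Closed subgroups of big mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which Polish groups occur as closed subgroups of the mapping class group of an infinite-type surface, and we find that the answer is governed by invariant orders. Every such mapping class group contains the group $\mathrm{Aut}(\mathbb Q)$ of order-preserving bijections of the rationals, and hence every countable left-orderable group. If the surface has boundary, the closed subgroups are, up to isomorphism, exactly those of $\mathrm{Aut}(\mathbb Q)$. We give equally complete answers for self-similar 2-manifolds of infinite genus and for once-punctured self-similar 2-manifolds. For infinite-genus 2-manifolds with countably many ends, none planar, we determine all coarsely bounded closed subgroups. This last result rests on a fixed point theorem, proved using homology with coefficients in a division ring: a coarsely bounded group of mapping classes that preserves a partition of the ends preserves a finite multicurve.

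## 1 Introduction

Building on work of Allcock [Al1], Aougab, Patel and Vlamis [APV] showed that every countable group acts by hyperbolic isometries on each infinite-genus 2-manifold with no planar ends and a self-similar end space. The mapping class groups of these 2-manifolds therefore contain all countable groups. Calegari and Chen [CC] proved that the countable subgroups of the mapping class group of the plane minus a Cantor set are the cyclically orderable ones. For other surfaces, subgroups have mostly been found one family at a time: $\mathbb Z\wr\mathbb Z$ by Lanier and Loving [LL], counterexamples to the Tits alternative by Allcock [Al2], and, on certain surfaces, solvable Baumslag–Solitar groups and further wreath products by Abbott, Hoganson, Loving, Patel and Skipper [AHLPS]. In the opposite direction, Afton, Calegari, Chen and Lyman [ACCL] showed that compact subgroups are finite.

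The mapping class group $\mathrm{MCG}(S)$ of an infinite-type surface is an uncountable Polish group, so these results are parts of a larger question. We say that a Polish group *embeds* in another if it is topologically isomorphic to a closed subgroup of it.

**Problem.** Given an infinite-type surface $S$, characterize the Polish groups that embed in $\mathrm{MCG}(S)$.

Let $\mathrm{Aut}(\mathbb Q)$ be the automorphism group of the linear order $\mathbb Q$, and $\mathrm{Aut}(\mathbb Q/\mathbb Z)$ that of the cyclic order $\mathbb Q/\mathbb Z$. Both carry the topology in which stabilizers of finite sets of points form a basis at the identity. Call a Polish group

- *orderable* if it embeds in $\mathrm{Aut}(\mathbb Q)$,
- *cyclically orderable* if it embeds in $\mathrm{Aut}(\mathbb Q/\mathbb Z)$, and
- *locally orderable* if it has an orderable open subgroup.

For countable discrete groups the first two notions are the usual left and cyclic orderability, and the third always holds. Our surfaces are oriented and have compact boundary, and a *2-manifold* is a surface without boundary. Self-similarity is recalled in Section 2.

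**Theorem A.** *Let $S$ be an infinite-type surface and let $G$ be a Polish group.*

1. *If $S$ has non-empty boundary, then $G$ embeds in $\mathrm{MCG}(S)$ if and only if $G$ is orderable.*
2. *If $S$ is the complement of one point in a self-similar 2-manifold with no isolated planar ends, then $G$ embeds in $\mathrm{MCG}(S)$ if and only if $G$ is cyclically orderable.*
3. *If $S$ is a self-similar 2-manifold of infinite genus, then $G$ embeds in $\mathrm{MCG}(S)$ if and only if $G$ is locally orderable.*

*Moreover, for every infinite-type $S$, orderability is sufficient and local orderability is necessary for $G$ to embed in $\mathrm{MCG}(S)$.*

For discrete $G$, part (3) recovers the corollary of [APV] quoted above, and part (2) contains the theorem of Calegari and Chen. Part (1), which places no condition on the genus or the ends, appears to be new even for countable groups.

When the end space is countable, the isometry groups found in [APV] depend on its Cantor–Bendixson degree. The same invariant controls the *coarsely bounded* subgroups, meaning those all of whose continuous isometric actions have bounded orbits [Ro]. Examples of such groups include $\mathrm{Aut}(\mathbb Q)$, $\mathrm{Aut}(\mathbb Q/\mathbb Z)$ and the mapping class groups of self-similar 2-manifolds [MR]. Below, *virtually* refers to an open subgroup of finite index.

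**Theorem B.** *Let $S$ be an infinite-genus 2-manifold with countably many ends, none of them planar, and let $n$ be the Cantor–Bendixson degree of its end space. Let $G$ be a coarsely bounded Polish group.*

1. *If $n=1$, then $G$ embeds in $\mathrm{MCG}(S)$ if and only if $G$ is locally orderable.*
2. *If $n\ge2$, then $G$ embeds in $\mathrm{MCG}(S)$ if and only if $G$ is virtually cyclically orderable.*

The obstruction in part (2) comes from a fixed point theorem that holds for arbitrary end spaces.

**Theorem C.** *Let $S$ be a 2-manifold with no planar ends, let $U$ be a non-empty proper clopen set of ends, and let $\mathrm{MCG}(S,U)$ be its stabilizer. Suppose that a subgroup $G<\mathrm{MCG}(S,U)$ has bounded orbits in every continuous isometric action of $\mathrm{MCG}(S,U)$. Then $G$ preserves a non-empty finite set of isotopy classes of disjoint essential simple closed curves.*

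The main idea behind the embeddings is that a *dense* order can be carried by a *discrete* family of discs in the plane. Starting from a Denjoy blow-up, which is also the device used in [CC], we make $\mathrm{Aut}(\mathbb Q/\mathbb Z)$ act on the plane so as to permute such a family. This plane then serves as the vertex surface in a gluing construction modelled on those of [Al1] and [APV]. In particular, all of our embeddings come from continuous actions by homeomorphisms.

The necessary conditions in Theorem A are topological forms of the Nielsen–Thurston orders [SW], which were studied for infinite-type surfaces in [BW, FHT, KSS]. For Theorem C, we assign to each subsurface a subspace of a twisted homology group. Unlike ordinary homology, this subspace remembers which curves the subsurface contains. We then apply an argument of Wagner [Wa] on almost invariant subspaces.

The first application extends the consequences drawn in [APV] to every infinite-type surface.

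**Corollary 1.1.** *Every countable left-orderable group is a subgroup of $\mathrm{MCG}(S)$ for every infinite-type surface $S$. If $\partial S\neq\varnothing$, then an abstract group is isomorphic to a subgroup of $\mathrm{MCG}(S)$ if and only if it acts faithfully on $\mathbb Q$ preserving the order.*

Thus a hereditary property that fails for one countable left-orderable group fails for every big mapping class group. For example, each of these groups contains:

- Thompson's group $F$, which gives another proof of Allcock's theorem [Al2] for these surfaces;
- continuum many finitely generated infinite simple groups, by [HL];
- a finitely presented group with unsolvable word problem, by [BG].

The second application concerns Problem 2 of [APV], which asks for algebraic invariants of $\mathrm{MCG}(S)$ that determine $S$.

**Corollary 1.2.** *For any infinite-type surfaces $S$ and $S'$, some open subgroup of $\mathrm{MCG}(S)$ embeds in $\mathrm{MCG}(S')$. If both surfaces fall under the same part of Theorem A, then each of the two groups embeds in the other.*

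Non-homeomorphic infinite-type 2-manifolds have non-isomorphic mapping class groups [BDR]. Nevertheless, no invariant that depends only on the isomorphism types of subgroups can separate the surfaces in any one part of Theorem A. The closest earlier results are due to Aramayona, Leininger and McLeay [ALM], who used covers to construct non-geometric embeddings for certain once-punctured surfaces.

### Outline

Section 2 collects preliminaries and proves the necessary conditions in Theorem A. Section 3 constructs the action on the plane and embeds orderable and cyclically orderable groups. Section 4 embeds locally orderable and virtually cyclically orderable groups. Section 5 proves Theorem C, and Section 6 assembles the proofs of Theorems A and B. Section 7 notes what the theorems leave open.

## 2 Preliminaries

### 2.1 Surfaces and mapping class groups

Surfaces are connected unless we say otherwise. We write $\mathcal E(S)$ for the space of ends and $\mathcal E_{np}(S)$ for the closed set of non-planar ends. A surface is determined by its genus, its number of boundary components and the pair $(\mathcal E,\mathcal E_{np})$. Every pair of nested closed subsets of the Cantor set occurs, with any prescribed finite genus if $\mathcal E_{np}=\varnothing$ [Ri]. Homeomorphisms between sets of ends are always required to match the non-planar ends.

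A non-compact 2-manifold of genus zero or infinity is *self-similar* if, in every finite clopen partition of $\mathcal E$, some part contains a clopen copy of $\mathcal E$ [MR]. By [APV, Lemma 5.7], there is then an end $x$ such that
$$\mathcal E\smallsetminus\{x\}\ \cong\ \mathbb N\times(\mathcal E\smallsetminus\{x\}).\tag{2.1}$$

The group $\mathrm{MCG}(S)$ consists of the orientation-preserving homeomorphisms fixing $\partial S$ pointwise, up to isotopy relative to $\partial S$. For compact $K\subset S$, let $\mathrm{Fix}(K)$ be the subgroup of classes having a representative that fixes $K$ pointwise. These subgroups form a neighborhood basis at the identity. If $S$ is an infinite-type 2-manifold, the stabilizers of essential simple closed curves form a subbasis [HMV, AV].

A subgroup of a Polish group that is Polish in the subspace topology is closed. So, to embed a Polish group, it suffices to find a homomorphism that is a homeomorphism onto its image.

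### 2.2 Orders

Given a map $I'\to I$, a linear (or cyclic) order on $I$ and a linear order on each fiber combine to give a *lexicographic* linear (or cyclic) order on $I'$. If $I$ is non-empty, countable and linearly (or cyclically) ordered, then $I\times\mathbb Q$ is isomorphic to $\mathbb Q$ (or $\mathbb Q/\mathbb Z$) by the back-and-forth argument. Hence a Polish group that embeds in $\mathrm{Sym}(I)$ preserving a linear (or cyclic) order is orderable (or cyclically orderable). We identify $\mathrm{Aut}(\mathbb Q)$ with the stabilizer of $0$ in $\mathrm{Aut}(\mathbb Q/\mathbb Z)$.

Once and for all, fix a partition of the set $\mathbb Q$ into infinite subsets $Q_0,Q_1,Q_2,\dots$.

### 2.3 Systems of discs

Let a Polish group $G$ act continuously, preserving orientation, on a possibly disconnected surface $Y$. A *system of discs* is a locally finite family $\{D_i\}_{i\in I}$ of disjoint closed discs in the interior of $Y$. Each disc carries an orientation-preserving parametrization by the unit disc, and $G$ permutes the discs compatibly with these parametrizations. The system is *faithful* if $G\to\mathrm{Sym}(I)$ is an embedding.

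We use two operations.

- To *glue* two discs, remove their interiors and identify their boundaries by $z\mapsto\bar z$.
- To *insert* a 2-manifold $\Sigma$ in $D_i$, glue $D_i$ to a fixed parametrized disc in a new copy of $\Sigma$.

If the choices are $G$-invariant, then $G$ acts continuously on the result, permuting the inserted copies by their identity maps. Suppose we insert 2-manifolds $\Sigma_i$ in discs converging to an end $e$ of $Y$. The new end space is then the union of $\mathcal E(Y)$ and disjoint clopen copies of the $\mathcal E(\Sigma_i)$, and these copies converge to $e$.

**Lemma 2.1.** *Suppose that $Y$ is connected, that $G$ fixes $\partial Y$ pointwise, and that $\{D_i\}$ is an infinite faithful system of discs. Let $S$ be obtained by inserting, in a $G$-invariant way, a 2-manifold other than the sphere in each $D_i$. Then $G\to\mathrm{MCG}(S)$ is an embedding.*

*Proof.* The homomorphism is continuous because the action is. The curves $c_i=\partial D_i$ are homotopically non-trivial, as neither side is a disc. No two of them are homotopic: otherwise they would cobound an annulus, whereas the region between them contains the other inserted surfaces. So if $c_i\subset K$ and $g$ maps into $\mathrm{Fix}(K)$, then $gi=i$. Since the system is faithful, the preimages of the groups $\mathrm{Fix}(K)$ form a neighborhood basis at the identity of $G$. ∎

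**Lemma 2.2.** *Let $\Sigma$ be a self-similar 2-manifold of infinite type. There are 2-manifolds $\Sigma_1,\Sigma_2,\dots$, none a sphere, with the following property. Let $Y$ be a one-ended 2-manifold whose genus is at most that of $\Sigma$. If each $\Sigma_k$ is inserted infinitely many times in a locally finite family of disjoint discs of $Y$, then the result is homeomorphic to $\Sigma$.*

*Proof.* Take $x$ as in (2.1), and write $\mathcal E(\Sigma)\smallsetminus\{x\}$ as a disjoint union of compact open sets $A_1,A_2,\dots$.

If $\Sigma$ has genus zero, we can take every $A_k$ to be non-empty, and we let $\Sigma_k$ be planar with end space $A_k$. If $\Sigma$ has infinite genus, we allow empty sets, and we let $\Sigma_k$ have positive genus and end space $A_k$. In the second case $x$ is non-planar, since by (2.1) any other non-planar end has copies accumulating at $x$.

The resulting surface has the same genus as $\Sigma$. Its end space is the one-point compactification of $\mathbb N\times(\mathcal E(\Sigma)\smallsetminus\{x\})$, and the added end is non-planar exactly when the genus is infinite. Now apply (2.1) and the classification of surfaces. ∎

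A *sheet* is a plane, or a plane with an open disc removed.

**Lemma 2.3.** *Take a countable disjoint union of sheets with a locally finite family of disjoint discs, and glue some of the discs in pairs. Suppose that any two sheets are joined by a finite chain in which consecutive sheets are glued along infinitely many pairs. Then the result is connected and one-ended.*

*Proof.* A compact set meets only finitely many sheets. In each of these, enlarge it to a compact disc or annulus that contains the boundary of the sheet and whose frontier avoids the family of discs. What remains of each sheet is connected, and only finitely many gluing circles have been removed. So the enlarged compact set has connected complement. ∎

### 2.4 Orders preserved by mapping classes

**Proposition 2.4.** *If $S$ is non-compact and $\partial S\neq\varnothing$, then $\mathrm{MCG}(S)$ is orderable.*

*Proof.* Choose a countable dense set $B\subset\partial S$ and a point $p\in B$. Let $\tilde B$ be the preimage of $B$ in the universal cover $\tilde S$, and let $\tilde p$ be a lift of $p$. The points of $\tilde B$ correspond to homotopy classes of paths from $p$ to $B$. Taking lifts that fix $\tilde p$ gives an action of $\mathrm{MCG}(S)$ on $\tilde B$. It is continuous, because a path contained in $K$ is fixed by $\mathrm{Fix}(K)$.

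The surface $\tilde S$ is an increasing union of closed discs. Their oriented boundaries induce a cyclic order on $\partial\tilde S$, independent of the discs chosen. Cutting at $\tilde p$ gives an invariant linear order on $\tilde B$.

Every compact $K\subset S$ lies in a regular neighborhood of the union of $\partial S$ and finitely many disjoint arcs with endpoints in $B$. Each arc is homotopic, relative to its endpoints, to a concatenation of two paths through $p$. So a mapping class that fixes a suitable finite subset of $\tilde B$ fixes the homotopy classes of all these arcs. By the Alexander method [FM, Section 2.3], it has a representative fixing the arcs pointwise, and hence it lies in $\mathrm{Fix}(K)$. Thus $\mathrm{MCG}(S)\to\mathrm{Sym}(\tilde B)$ is an embedding. ∎

**Proposition 2.5.** *Let $S$ be an infinite-type 2-manifold. The stabilizer in $\mathrm{MCG}(S)$ of an oriented essential simple closed curve, or of an isolated planar end, is cyclically orderable.*

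*Proof.* Write $S=\pi\backslash\mathbb H$, where $\pi$ is a Fuchsian group whose limit set is all of $\partial\mathbb H$. Lifts of homeomorphisms of $S$ extend to homeomorphisms of $\partial\mathbb H$ [CaCo]. Write $\delta^+$ for the attracting fixed point of a hyperbolic element $\delta\in\pi$. A lift inducing the automorphism $\varphi$ of $\pi$ sends $\delta^+$ to $\varphi(\delta)^+$, so its boundary map depends only on $\varphi$.

Let $\gamma\in\pi$ represent the curve, or a simple loop around the end. Let $J$ be a component of the complement in $\partial\mathbb H$ of the fixed set of $\gamma$, and let $\Omega$ be the set of points $\delta^+$ lying in $J$. Every element of the stabilizer is represented by an automorphism fixing $\gamma$, and this automorphism is unique up to conjugation by powers of $\gamma$. So the stabilizer acts on the countable subset $\Omega/\langle\gamma\rangle$ of the circle $J/\langle\gamma\rangle$, preserving its cyclic order.

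This action is continuous: if $K$ contains based loops representing $\gamma$ and $\delta$, then $\mathrm{Fix}(K)$ fixes the class of $\delta^+$.

Conversely, since $\pi$ acts minimally on $\partial\mathbb H$, every essential simple closed curve is represented by some $\delta$ with $\delta^+\in J$. This $\delta$ generates a maximal cyclic subgroup. A mapping class that fixes the class of $\delta^+$ is represented by an automorphism fixing $\delta^+$, hence fixing $\delta$, and so it fixes the curve. Since curve stabilizers form a subbasis, the action defines an embedding in $\mathrm{Sym}(\Omega/\langle\gamma\rangle)$. ∎

## 3 Orderable groups

### 3.1 A plane with a dense order at infinity

**Lemma 3.1.** *The group $\mathrm{Aut}(\mathbb Q/\mathbb Z)$ acts continuously on a plane $P$, preserving orientation, with a system of discs $\{D_q\}_{q\in\mathbb Q/\mathbb Z}$ such that $gD_q=D_{gq}$. Moreover:*

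1. *the action fixes a point $o$ and preserves a closed disc around $o$ that is disjoint from the $D_q$;*
2. *the stabilizer of $0$ preserves a properly embedded closed half-plane $H\subset P$ and fixes $\partial H$ pointwise, and the interior of $H$ contains $D_q$ for all $q\ne0$.*

*Proof.* Choose disjoint closed arcs $J_q\subset S^1$, for $q\in\mathbb Q/\mathbb Z$, that are arranged in the cyclic order of $\mathbb Q/\mathbb Z$ and have dense union. An element $g$ acts on this union by sending $J_q$ affinely onto $J_{gq}$. This map extends uniquely to an orientation-preserving homeomorphism $\bar g$ of $S^1$, and $g\mapsto\bar g$ is a homomorphism.

Given $\varepsilon>0$, there are finitely many $J_q$ whose complement consists of arcs shorter than $\varepsilon$. If $g$ fixes their indices, then $\bar g$ moves each point by less than $\varepsilon$. So the homomorphism is continuous.

In polar coordinates on $\mathbb R^2$, set
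$$P=\{r<1\}\ \cup\ \bigcup_{q}\,\{r>0,\ \theta\in\operatorname{int}J_q\}.$$
This set is open and star-shaped, so it is homeomorphic to the plane. Let $g$ act by $(r,\theta)\mapsto(r,\bar g\theta)$.

Let $J_q'$ be the closed middle third of $J_q$, and put
$$D_q=\{2\le r\le3,\ \theta\in J_q'\}.$$
Parametrize $D_q$ using $r$ and the affine coordinate on $J_q'$. The action respects these parametrizations. Each open set in the displayed union defining $P$ meets at most one $D_q$, so the family is locally finite in $P$.

For (1), take the origin and the disc $\{r\le\frac12\}$. For (2), let $H$ be the complement in $P$ of the sector $\{r>0,\ \theta\in\operatorname{int}J_0'\}$. Its frontier is a properly embedded line, so $H$ is a closed half-plane by the Schoenflies theorem. The stabilizer of $0$ fixes $J_0$ pointwise, and hence fixes this line pointwise. ∎

### 3.2 Embeddings

**Theorem 3.2.** *The group $\mathrm{Aut}(\mathbb Q)$ embeds in $\mathrm{MCG}(S)$ for every infinite-type surface $S$.*

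*Proof.* Choose an end $e$ of $S$ and a 2-manifold $\Sigma$ as follows.

(a) If $S$ has infinite genus, let $e$ be non-planar and let $\Sigma$ be the torus.

(b) If $S$ has finite genus and infinitely many isolated ends, let $e$ be a limit of isolated ends and let $\Sigma=\mathbb R^2$.

(c) Otherwise, $\mathcal E(S)$ is the union of a Cantor set and finitely many isolated points. Let $e$ lie in the Cantor set and let $\Sigma$ be the sphere minus a Cantor set.

Take a properly embedded ray converging to $e$ in the interior of $S$. A closed regular neighborhood of it is a half-plane, which we identify, preserving orientation, with the half-plane $H$ of Lemma 3.1. Extending by the identity gives a continuous action of $\mathrm{Aut}(\mathbb Q)$ on $S$. The discs $D_q$ with $q\neq0$ form a faithful system converging to $e$. Insert $\Sigma$ in each of them and call the result $S'$. By Lemma 2.1, $\mathrm{Aut}(\mathbb Q)$ embeds in $\mathrm{MCG}(S')$.

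The surfaces $S$ and $S'$ have the same genus and the same boundary, so it remains to compare their ends. In case (a) the ends are unchanged. In case (b) we have added a sequence of isolated ends converging to $e$, which can be interleaved with such a sequence already present in $\mathcal E(S)$. In case (c) the new end space is again the union of a Cantor set and the same finite number of isolated points. Hence $S'\cong S$. ∎

**Theorem 3.3.** *If $S$ is the complement of one point in a self-similar 2-manifold $\Sigma$ of infinite type, then $\mathrm{Aut}(\mathbb Q/\mathbb Z)$ embeds in $\mathrm{MCG}(S)$.*

*Proof.* Let $\mathrm{Aut}(\mathbb Q/\mathbb Z)$ act on the first factor of $(\mathbb Q/\mathbb Z)\times\mathbb Q\cong\mathbb Q/\mathbb Z$. Through Lemma 3.1, it then acts on $P$ with a system of discs $D_{q,t}$ satisfying $gD_{q,t}=D_{gq,t}$. For each $k\ge1$ and $t\in Q_k$, insert the surface $\Sigma_k$ of Lemma 2.2 in every $D_{q,t}$. The result is homeomorphic to $\Sigma$. Now delete the fixed point $o$ and apply Lemma 2.1. ∎

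## 4 Locally orderable groups

The constructions in [Al1] and [APV] follow a Cayley graph, whose vertex stabilizers are trivial. We need a graph whose vertex stabilizers are open, and these stabilizers must preserve a cyclic order on the incident half-edges.

### 4.1 An invariant graph

**Lemma 4.1.** *Let $V$ be a cyclically orderable open subgroup of a Polish group $G$. Then $G$ acts on a countable connected directed graph $\Gamma$ with vertex set $G/V$, with loops and multiple edges allowed, such that:*

1. *the action on the edges is an embedding of $G$ in their symmetric group;*
2. *$V$ preserves a cyclic order on the set of half-edges at the vertex $V$.*

*Proof.* Call a subgroup $C$ of a group $L$ *convex in $L$* if $L/C$ has an $L$-invariant linear order. We use two observations.

(i) If $C$ is convex in $L$ and $L'<L$, then $C\cap L'$ is convex in $L'$. Indeed, $L'/(C\cap L')$ is a subset of $L/C$.

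(ii) If $C$ is convex in $L'$ and $L'$ is convex in $L$, then $C$ is convex in $L$. Indeed, order $L/C\to L/L'$ lexicographically, transporting the order on $L'/C$ to the other fibers.

Embed $V$ in $\mathrm{Aut}(\mathbb Q/\mathbb Z)$, and enumerate $\mathbb Q/\mathbb Z$ as $q_0=0,q_1,q_2,\dots$. Let $V_n<V$ be the pointwise stabilizer of $\{q_0,\dots,q_n\}$. The groups $V_n$ form a neighborhood basis at the identity of $G$. Each is convex in $V_0$, because $V_0/V_n$ is an orbit in the lexicographically ordered set $\mathbb Q^n$.

Let $g$ run over representatives of the countably many cosets in $G/V$. For all large $n$, both $V_n$ and $gV_ng^{-1}$ lie in the open subgroup $V_0\cap gV_0g^{-1}$. For each such pair $(g,n)$, set
$$C=V_n\cap gV_ng^{-1}.$$
Since $V_n<gV_0g^{-1}$, observation (i) shows that $C$ is convex in $V_n$. By (ii), it is convex in $V_0$. By symmetry, $C$ is also convex in $gV_0g^{-1}$. Add to $\Gamma$ an orbit of edges $G/C$, in which the edge $hC$ runs from $hV$ to $hgV$.

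Every vertex is joined to $V$, so $\Gamma$ is connected. The edge stabilizers are open and form a neighborhood basis at the identity, which gives (1).

At the vertex $V$, the orbit $G/C$ contributes outgoing half-edges forming a copy of $V/C$, and incoming half-edges forming a copy of $V/g^{-1}Cg$. So the set of all half-edges at $V$ is a countable disjoint union $\bigsqcup_jV/C_j$, with every $C_j$ convex in $V_0$. This set maps equivariantly onto the cyclically ordered orbit $V/V_0\subset\mathbb Q/\mathbb Z$. The fiber over $0$ is $\bigsqcup_jV_0/C_j$, which has a $V_0$-invariant linear order. Transport this order to the other fibers using $V$. The resulting lexicographic cyclic order gives (2). ∎

Keep the notation of the lemma, and let $I$ be the set of half-edges at $V$. The group $V$ acts continuously on $I\times\mathbb Q\cong\mathbb Q/\mathbb Z$, and therefore on the plane $P$ of Lemma 3.1. Form the induced space
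$$\mathbf P=G\times_VP.$$
It is a disjoint union of planes, one for each vertex of $\Gamma$, and $G$ acts on it continuously because $V$ is open. It carries a system of discs $D_{\eta,t}$, indexed by the half-edges $\eta$ of $\Gamma$ and by $t\in\mathbb Q$, with $gD_{\eta,t}=D_{g\eta,t}$. The discs with $t$ in any given non-empty set form a faithful system. We write $\bar\eta$ for the other half of the edge containing $\eta$.

### 4.2 Self-similar surfaces

**Theorem 4.2.** *Every locally orderable Polish group $G$ embeds in $\mathrm{MCG}(S)$ for every self-similar 2-manifold $S$ of infinite genus.*

*Proof.* Construct $\mathbf P$ from an orderable open subgroup $V$. Glue $D_{\eta,t}$ to $D_{\bar\eta,t}$ for every edge of $\Gamma$ and every $t\in Q_0$. Since $\Gamma$ is connected, Lemma 2.3 shows that the result is a one-ended 2-manifold. For $k\ge1$ and $t\in Q_k$, insert the surface $\Sigma_k$ of Lemma 2.2 in every $D_{\eta,t}$. We obtain a surface homeomorphic to $S$, and Lemma 2.1 applies. ∎

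### 4.3 Arbitrary end spaces

The next result is the counterpart of the theorem in [APV] that every finite group acts on every infinite-genus 2-manifold with no planar ends.

**Theorem 4.3.** *Every virtually cyclically orderable Polish group $G$ embeds in $\mathrm{MCG}(S)$ for every infinite-genus 2-manifold $S$ with no planar ends.*

*Proof.* By Theorem 4.2 we may assume that $\mathcal E=\mathcal E(S)$ has at least two points.

*A tree describing the ends.* Fix a metric on $\mathcal E$. We build a rooted tree $T$ whose vertices $u$ carry a clopen set $E_u$ and a point $x_u\in E_u$. The root carries $\mathcal E$. If $u$ has depth $d$, partition $E_u\smallsetminus\{x_u\}$ into countably many non-empty clopen subsets of $\mathcal E$ of diameter at most $2^{-d}$, and let these be the sets carried by the children of $u$.

The vertices whose sets contain a given point form a path starting at the root. This is a bijection between $\mathcal E$ and the set of all finite or infinite such paths, with $x_u$ corresponding to the path that ends at $u$. In particular, the sets $E_u$ separate points, so together with their complements they generate the topology.

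*The surface.* Construct $\mathbf P$ from a cyclically orderable open subgroup $V$ of finite index. It consists of finitely many planes. Remove from each plane the interior of the invariant disc of Lemma 3.1(1), and call the result $\mathbf P^\circ$. Its boundary is compact.

For each vertex $u$ of $T$, take one copy of $\mathbf P^\circ$ for each edge at $u$, and number the copies $1,2,\dots$. Make the following gluings:

- within each copy, glue $D_{\eta,t}$ to $D_{\bar\eta,t}$ for $t\in Q_0$;
- glue $D_{\eta,t}$ in copy $j$ to $D_{\eta,t}$ in copy $j+1$, for $t\in Q_1$ if $j$ is odd and for $t\in Q_2$ if $j$ is even.

By Lemma 2.3, the result $Y_u$ is connected and one-ended. Reverse its orientation if $u$ has odd depth. For each edge of $T$, identify the two corresponding copies of $\partial\mathbf P^\circ$ by the identity map. This produces an oriented 2-manifold $Y$ on which $G$ acts continuously, preserving orientation.

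*Its ends.* Let $Y^u$ be the union of $Y_u$ and the pieces at all descendants of $u$. It is connected and has compact frontier, so it determines a clopen set of ends of $Y$. For an end of $Y$, the vertices $u$ such that the end lies in $Y^u$ form a path starting at the root. This defines a map $\mathcal E(Y)\to\mathcal E$, under which the preimage of $E_u$ is the set of ends of $Y^u$. The map is therefore continuous.

It is surjective: the end of $Y_u$ maps to $x_u$, and the subsurfaces $Y^u$ along an infinite path define an end.

To see that it is injective, observe that any compact set lies in a compact set $K=\bigcup_{u\in T_0}K_u$ with the following properties:

- $T_0$ is a finite subtree containing the root;
- $K_u\subset Y_u$, and $Y_u\smallsetminus K_u$ is connected;
- for each edge of $T$, the set $K$ contains all or none of the circles of that edge, and it contains them if the edge lies in $T_0$.

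Up to a relatively compact set, each component of $Y\smallsetminus K$ is some $Y^u$ with finitely many of the $Y^w$ removed. Hence the subsurfaces $Y^u$ separate the ends of $Y$. We conclude that $\mathcal E(Y)$ is homeomorphic to $\mathcal E$ as a space.

Finally, insert a torus in every disc $D_{\eta,t}$ with $t\in Q_3$, in every copy of $\mathbf P^\circ$. This leaves the end space unchanged and makes every end non-planar. The result is homeomorphic to $S$, and Lemma 2.1 completes the proof. ∎

## 5 Coarsely bounded groups

A *length function* on a topological group $G$ will mean a symmetric, subadditive function $\ell\colon G\to\{0,1,2,\dots\}$ that vanishes on an open subgroup. It defines a continuous isometric action on $G/\ell^{-1}(0)$, with metric $\ell(g^{-1}h)$. So on a coarsely bounded group every length function is bounded. By inducing actions, one also sees that an open subgroup of finite index in a coarsely bounded group is coarsely bounded.

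### 5.1 Almost invariant subspaces

The following lemma is due to Wagner [Wa]; see also [KP]. We include the proof because we need it over a division ring.

**Lemma 5.1.** *Let $\mathcal X$ be a non-empty family of subspaces of a vector space over a division ring. Suppose that $\dim (X+X')/X'\le r$ for all $X,X'\in\mathcal X$. Then some finite sum of finite intersections of members of $\mathcal X$ is invariant under every semilinear bijection that preserves $\mathcal X$.*

*Proof.* For a finite intersection $Z$ of members of $\mathcal X$, put
$$m(Z)=\max_{X\in\mathcal X}\dim(Z+X)/X.$$
Let $m$ be the least value of this function, and call $Z$ *tight* if $m(Z)=m$. The sum of all tight intersections is invariant, so it suffices to show that it is a finite sum.

Fix a tight $Z_1$ and a member $X_1\in\mathcal X$ containing it. Note that $\dim X_1/Z_1$ is finite. Let $Z_2,\dots,Z_k$ be tight. Then $Z=Z_1\cap\dots\cap Z_k$ is tight too, so there is $X\in\mathcal X$ with $\dim(Z+X)/X=m$. For each $i$ we have $Z+X\subset Z_i+X$ and $\dim(Z_i+X)/X\le m$. Hence $Z_i\subset Z+X\subset X_1+X$, and therefore
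$$\dim\,(Z_1+\dots+Z_k)/Z_1\le r+\dim X_1/Z_1.$$
This bound does not depend on $Z_2,\dots,Z_k$, which proves the lemma. ∎

### 5.2 Twisted homology

Let $\pi$ be a countable free group. The group ring $\mathbb Q[\pi]$ has a universal division ring of fractions $\mathbb D$ [Co]. We need two facts about it.

- By the uniqueness of $\mathbb D$, every automorphism of $\pi$ extends to an automorphism of $\mathbb D$.
- Fix a bi-invariant order on $\pi$. By Lewin's theorem [Le], $\mathbb D$ embeds, over $\mathbb Q[\pi]$, in the Malcev–Neumann ring of formal sums $\sum_h u(h)h$ with well-ordered support.

Let $\mathcal I$ be the augmentation ideal of $\mathbb Q[\pi]$. In the right $\mathbb D$-vector space $\mathcal I\otimes_{\mathbb Q[\pi]}\mathbb D$, define
$$v_a=(a-1)\otimes(a-1)^{-1}\qquad(a\in\pi,\ a\neq1).$$
For a non-trivial subgroup $A<\pi$, let $W_A$ be the span of the vectors $v_a-v_b$ with $a,b\in A\smallsetminus\{1\}$. This is the image of $H_1(A;\mathbb D)$ in $H_1(\pi;\mathbb D)$, although we will only use the explicit description.

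**Lemma 5.2.**

1. *An automorphism $\varphi$ of $\pi$ induces a semilinear bijection sending $W_A$ to $W_{\varphi(A)}$ for every $A$.*
2. *The subspace $W_A$ depends only on the conjugacy class of $A$.*
3. *If $B$ is generated by $A$ and $k$ further elements, then $W_A\subset W_B$ and $\dim W_B/W_A\le k$.*

*Proof.* The map $\varphi\otimes\varphi$ sends $v_a$ to $v_{\varphi(a)}$, which gives (1).

For (2), the identity $\gamma a\gamma^{-1}-1=(\gamma-1)(a-1)\gamma^{-1}+(a-1)\gamma^{-1}$ yields
$$v_{\gamma a\gamma^{-1}}=(\gamma-1)\otimes\gamma^{-1}+v_a\gamma^{-1}.$$
So conjugating $a$ and $b$ by $\gamma$ multiplies $v_a-v_b$ by the scalar $\gamma^{-1}$.

For (3), let $V_A$ be the span of the $v_a$ with $a\in A\smallsetminus\{1\}$. Since $ab-1=(a-1)b+(b-1)$ and $a^{-1}-1=-(a-1)a^{-1}$, it is spanned by the $v_a$ for $a$ in any generating set of $A$. Hence $\dim V_B/V_A\le k$. The multiplication map $\mathcal I\otimes\mathbb D\to\mathbb D$ sends every $v_a$ to $1$, so $W_A$ is the intersection of $V_A$ with its kernel. Thus $W_B/W_A$ injects into $V_B/V_A$. ∎

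The next lemma is false for homology with trivial coefficients, and it is the reason for working over $\mathbb D$.

**Lemma 5.3.** *Let $B$ be a non-trivial free factor of $\pi$, and let $A<\pi$ be non-abelian. If $W_A\subset W_B$, then $A$ is conjugate into $B$.*

*Proof.* Choose a basis $X\sqcup Y$ of $\pi$ such that $X$ is a basis of $B$. The right module $\mathcal I$ is free on the elements $z-1$ with $z\in X\sqcup Y$. So we can write $a-1=\sum_z(z-1)\,\partial_z(a)$, where the $\partial_z(a)\in\mathbb Q[\pi]$ are the Fox derivatives of $a$.

For $y\in Y$, the $y$-coordinate of $v_a$ is $\partial_y(a)(a-1)^{-1}$. This coordinate vanishes on $W_B$, hence on $W_A$. So it takes a single value $u_y\in\mathbb D$ on all the $v_a$ with $a\in A\smallsetminus\{1\}$. That is,
$$\partial_y(a)=u_y(a-1)\qquad\text{for all }a\in A.\tag{5.1}$$
Taking one non-trivial $a$ shows that $u_y=0$ for all but finitely many $y$.

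We claim that $u_y\in\mathbb Q[\pi]$. Regard $u_y$ as a function $\pi\to\mathbb Q$ with well-ordered support, and choose non-commuting elements $a,b\in A$. Join each $h\in\pi$ to $ha$ and to $hb$. Since $a$ and $b$ freely generate a free group, this graph is a disjoint union of 4-valent trees.

By (5.1), the function $u_y$ takes the same value at the two ends of all but finitely many edges. Remove the exceptional edges. Only finitely many of the resulting components are finite. So if $u_y$ had infinite support, the support would contain an infinite component, and hence a half-tree. A half-tree contains a whole coset $h\langle a\rangle$ or $h\langle b\rangle$. Such a coset has no least element, which contradicts the well-ordering. This proves the claim.

Each occurrence of $y^{\pm1}$ in the reduced word for $a$ contributes to $\partial_y(a)$ a signed terminal subword of $a$, and these subwords are distinct. So the number of letters from $Y^{\pm1}$ in $a$ equals $\sum_{y\in Y}\|\partial_y(a)\|_1$. By (5.1), this is at most $2\sum_y\|u_y\|_1$ for every $a\in A$.

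Now split $\pi$ as a graph of groups with one vertex group $B$ and one loop with trivial edge group for each $y\in Y$. The number just bounded is the distance by which $a$ moves the base vertex of the Bass–Serre tree. Hence $A$ has a bounded orbit in this tree, and so it fixes a vertex. ∎

### 5.3 The proof of Theorem C

Give $S$ a complete hyperbolic metric by gluing pairs of pants with all cuffs of length one, and let $\pi=\pi_1(S)$. For a connected subsurface $M$ carrying a non-trivial subgroup $A<\pi$, write $W_M=W_A$. This is well defined by Lemma 5.2(2).

Call a compact connected subsurface $K$ with geodesic boundary *large* if every component of $S\smallsetminus K$ is unbounded and has its ends either all in $U$ or all outside $U$. Large subsurfaces exhaust $S$. For large $K$, let $N_K$ be the union of the closures of the components of the first kind, let $R_K$ be the corresponding union for the second kind, and put $L_K=K\cup N_K$.

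The components of $N_K$ and $R_K$ have infinite genus. Since those of $R_K$ are non-compact, $S$ is obtained from $L_K$ up to homotopy by attaching 1-cells. So $\pi_1(L_K)$ is a free factor of $\pi$.

**Step 1: a length function.** Fix a large $K_0$ and put $L=L_{K_0}$. Let $f$ be a homeomorphism preserving $U$, and let $K$ be a large subsurface whose interior contains $K_0\cup f(K_0)$. Each component of $S\smallsetminus K$ lies inside or outside $f(L)$ according to its ends. Thus
$$N_K\subset f(L)\subset L_K.\tag{5.2}$$
So $L_K$ is obtained from $f(L)$ by attaching a compact surface, and likewise from $L$. By Lemma 5.2(3), both $W_L$ and $W_{f(L)}$ have finite codimension in $W_{L_K}$. Therefore
$$\ell([f])=\dim\,(W_L+W_{f(L)})\big/(W_L\cap W_{f(L)})$$
is finite. The function $\ell$ is symmetric and subadditive by Lemma 5.2(1), and it vanishes on $\mathrm{Fix}(K_0)$. It is thus a length function on $\mathrm{MCG}(S,U)$, and by hypothesis it is bounded on $G$.

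**Step 2: trapping an orbit.** Apply Lemma 5.1 to the family of subspaces $W_{f(L)}$ with $[f]\in G$. We obtain a subspace $W$ that is invariant under all automorphisms of $\pi$ representing elements of $G$. It is a finite sum of finite intersections of subspaces $W_{f_1(L)},\dots,W_{f_k(L)}$ in the family.

Choose a large $K$ such that (5.2) holds for all of $f_1,\dots,f_k$. For each component $N$ of $N_K$ we then have $W_N\subset W\subset W_{L_K}$. By the invariance of $W$,
$$W_{f(N)}\subset W_{L_K}\qquad\text{for all }[f]\in G.$$
By Lemma 5.3, the group $\pi_1(f(N))$ is conjugate into $\pi_1(L_K)$.

Identify essential curves with their geodesic representatives, and let $\mathcal C$ be the union of the $G$-orbits of the simple closed geodesics in $N_K$. We have shown that every member of $\mathcal C$ lies in $L_K$.

**Step 3: an invariant multicurve.** Say that two geodesics *cross* if they meet transversely. Let $\mathcal D$ be the set of simple closed geodesics that cross no member of $\mathcal C$. Let $\mathcal B$ be the set of members of $\mathcal D$ that cross no member of $\mathcal D$. Both sets are $G$-invariant, and by Step 2, $\mathcal D$ contains every simple closed geodesic in $R_K$.

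A simple closed geodesic that meets the interior of $N_K$ crosses some simple closed geodesic in $N_K$, and the same holds for $R_K$. So the members of $\mathcal D$ avoid the interior of $N_K$, and the members of $\mathcal B$ lie in $K$. The latter are pairwise disjoint, so $\mathcal B$ is finite. It remains to show that $\mathcal B$ is non-empty.

Given $\delta_1,\dots,\delta_j\in\mathcal D$, take a regular neighborhood of $R_K\cup\delta_1\cup\dots\cup\delta_j$ and add to it all complementary discs and annuli. Call the result $M$. It misses $N_K$ apart from a collar, so $\partial M$ is non-empty, and it consists of essential curves.

Each member of $\mathcal C$ is either contained in or disjoint from $R_K\cup\delta_1\cup\dots\cup\delta_j$, and so it can be isotoped off $\partial M$. Hence the curves of $\partial M$ belong to $\mathcal D$.

Up to isotopy, $M\smallsetminus\operatorname{int}R_K$ is a $\pi_1$-injective subsurface of $K$, so its Euler characteristic is at least $\chi(K)$. Choose the $\delta_i$ to minimize this Euler characteristic. Given any $\delta\in\mathcal D$, let $M'\supset M$ be built in the same way from $\delta_1,\dots,\delta_j,\delta$. No component of $M'\smallsetminus\operatorname{int}M$ is a disc, so by minimality all of them are annuli. Since $M$ has no complementary annulus, they are collars of $\partial M$. Thus $\delta$ is isotopic into $M$, and it crosses no curve of $\partial M$. The curves of $\partial M$ therefore belong to $\mathcal B$. ∎

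### 5.4 Countable end spaces

Write $\mathcal E^\beta$ for the $\beta$-th Cantor–Bendixson derivative of $\mathcal E$. If $\mathcal E$ is countable, its last non-empty derivative $\mathcal E^\alpha$ is finite, and the degree of $\mathcal E$ is the cardinality of $\mathcal E^\alpha$.

**Lemma 5.4.** *Let $\mathcal E$ be a countable compact metrizable space of degree at least two. Let $G$ be a coarsely bounded Polish group acting on $\mathcal E$ by homeomorphisms, such that the stabilizers of clopen sets are open. Then an open subgroup of finite index in $G$ preserves a non-empty proper clopen subset of $\mathcal E$.*

*Proof.* After passing to an open subgroup of finite index, we may assume that $G$ fixes $\mathcal E^\alpha$ pointwise. Choose distinct points $x,x'\in\mathcal E^\alpha$. Consider pairs $(U,\beta)$ such that $U$ is clopen, contains $x$ but not $x'$, and $U\cap\mathcal E^\beta$ is $G$-invariant. Such pairs exist with $\beta=\alpha$. Take one with $\beta$ minimal. We show that $\beta=0$.

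Suppose that $\beta$ is a limit ordinal, and choose an increasing sequence $\beta_0,\beta_1,\dots$ with supremum $\beta$. Let $G_i$ be the stabilizer of $U\cap\mathcal E^{\beta_i}$. These subgroups are open and increasing. For $g\in G$, the compact sets $(U\triangle gU)\cap\mathcal E^{\beta_i}$ are nested with empty intersection, so one of them is empty. Hence $\ell(g)=\min\{i:g\in G_i\}$ is a length function. It is bounded, so $G=G_i$ for some $i$, contrary to minimality.

Suppose that $\beta=\gamma+1$. For $g\in G$, the set $(U\triangle gU)\cap\mathcal E^\gamma$ is compact and discrete, hence finite. Its cardinality is a length function, and so is bounded. In the rational vector space with basis $\mathcal E^\gamma$, apply Lemma 5.1 to the subspaces spanned by the sets $gU\cap\mathcal E^\gamma$. We obtain a finite union $U'$ of finite intersections of translates of $U$ such that $U'\cap\mathcal E^\gamma$ is invariant. The set $U'$ is clopen and contains $x$ but not $x'$. This again contradicts minimality. ∎

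## 6 The proofs of Theorems A and B

*Proof of Theorem A.* By Theorem 3.2, orderability is sufficient for every $S$. Together with Proposition 2.4, this proves (1).

If $S$ has no boundary, Proposition 2.5 provides a cyclically orderable open subgroup of $\mathrm{MCG}(S)$. The stabilizer in it of a point of $\mathbb Q/\mathbb Z$ is open and orderable. So $\mathrm{MCG}(S)$ is locally orderable for every $S$, and hence so are its closed subgroups. Together with Theorem 4.2, this proves (3) and the final assertion.

In (2), the deleted point is the only isolated planar end of $S$, so all of $\mathrm{MCG}(S)$ fixes it. Proposition 2.5 and Theorem 3.3 give the two directions. ∎

*Proof of Theorem B.* If $n=1$, then $S$ is self-similar [APV, Sections 4 and 5], and Theorem A(3) applies. Let $n\ge2$. Sufficiency is Theorem 4.3.

Conversely, suppose that $G$ is a coarsely bounded closed subgroup of $\mathrm{MCG}(S)$. By Lemma 5.4, an open subgroup $G_0$ of finite index preserves a non-empty proper clopen set of ends. The group $G_0$ is coarsely bounded, so by Theorem C it has a finite orbit on the set of essential curves. An open subgroup of finite index in $G_0$ therefore fixes an oriented curve, and it is cyclically orderable by Proposition 2.5. ∎

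A countable left-orderable group acts freely on itself preserving an order, so it is orderable as a discrete group. Corollary 1.1 now follows from Theorem 3.2 and Proposition 2.4. Corollary 1.2 follows by applying Theorem A to the mapping class groups themselves and to their open subgroups.

## 7 Notes on other surfaces

Coarse boundedness cannot be dropped from Theorem B(2). For $S$ as in that statement, $\mathrm{MCG}(S)$ contains every finite group [APV]. In a virtually cyclically orderable group, on the other hand, every finite subgroup has a cyclic subgroup of uniformly bounded index. So $\mathrm{MCG}(S)$ is not itself virtually cyclically orderable.

The same observation applies to the mapping class group of the one-ended infinite-genus 2-manifold, which is coarsely bounded [MR]. That group therefore does not embed in $\mathrm{MCG}(S)$ when $n\ge2$. Among the 2-manifolds of Theorem B, the conclusion of Theorem A(3) thus holds exactly when $n=1$.

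We have not solved the Problem for every surface. In general, Theorem A only places the class of closed subgroups between the orderable and the locally orderable groups. In particular, we do not characterize the closed subgroups for the sphere minus a Cantor set, nor those that fail to be coarsely bounded for the 2-manifolds of Theorem B(2).
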